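\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}

\title{Spherical functions for arbitrary $K$-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-types, spherical functions, Eisenstein integrals, hypergeometric functions}
\subjclass{22E45, 33C67, 43A90}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bsm}{\boldsymbol m}
\newcommand{\bsk}{\boldsymbol k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sR}{\mathscr R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sig}{\varSigma}
\newcommand{\Gam}{\varGamma}
\newcommand{\alg}{{\mathrm{alg}}}
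\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\aff}{{\mathrm{aff}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Oda and Shimeno proved that, with one exception, the elementary spherical function for a \emph{small} $K$-type of a real simple Lie group is a product of hyperbolic cosines and a Heckman-Opdam hypergeometric function. We remove both the smallness assumption and the exception. For every $K$-type, each Eisenstein integral is a product of hyperbolic cosines and a finite sum of Heckman-Opdam functions, with coefficients that are polynomials in the spectral parameter and exponential polynomials in the space variable. Since the formula has no poles, it covers the $K$-finite matrix coefficients of all irreducible admissible representations. We also obtain a canonical expansion in Opdam's non-symmetric function, under an explicit bound on the multiplicity parameter which cannot be lowered in general.
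\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $G=KAN$ be an Iwasawa decomposition of a connected non-compact real simple Lie group with finite center. For $g\in G$ write $g\in\kappa(g)e^{\mathsf H(g)}N$ with $\kappa(g)\in K$ and $\mathsf H(g)\in\fa=\operatorname{Lie}A$. Let $M$ be the centralizer of $A$ in $K$, $W$ the Weyl group, and $\Sig\supset\Sig^+$ the restricted roots and the positive ones. The multiplicity of $\alpha$ is $\bsm_\alpha$ (zero if $\alpha\notin\Sig$), and $\rho=\frac12\sum_{\alpha\in\Sig^+}\bsm_\alpha\alpha$.

\begin{defn}
Let $(\tau,V)$ be a finite-dimensional unitary representation of $K$. The \emph{Eisenstein integral} attached to $T\in\End_MV$ and $\lambda\in\fa_\bbC^*$ is
\[
\phi^\tau_{\lambda,T}(g)=\int_Ke^{(\lambda-\rho)(\mathsf H(gk))}\,\tau(k)\,T\,\tau(\kappa(gk))^{-1}dk\qquad(g\in G).
\]
For $H\in\fa$ we put $\varPhi^\tau_T(\lambda;H)=\phi^\tau_{\lambda,T}(e^H)\in\End_MV$.
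\end{defn}

The function $\phi=\phi^\tau_{\lambda,T}$ is \emph{$\tau$-spherical}, that is, $\phi(k_1gk_2)=\tau(k_2)^{-1}\phi(g)\tau(k_1)^{-1}$. Hence it is determined by $\varPhi^\tau_T$. The entries of Eisenstein integrals span the $K$-finite matrix coefficients of the minimal principal series. By Harish-Chandra's subquotient theorem they therefore give the elementary spherical functions of all $K$-types.

A $K$-type is called \emph{small} if it stays irreducible on $M$. Then $\End_MV=\bbC$, and there is only one Eisenstein integral up to a scalar. Let $F(\Sig',\bsk,\lambda;H)$ be the Heckman-Opdam hypergeometric function for a root system $\Sig'$ and a multiplicity function $\bsk$, with the conventions of \cite{OS} (see \S\ref{sec:HO}). By a \emph{cosh factor} we mean a product of real powers of the functions $\cosh\frac\alpha2$ ($\alpha\in\Sig^+$).

\begin{thm}[{Oda and Shimeno \cite[Theorem 1.6]{OS}}]\label{thm:OS}
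Let $\pi$ be a small $K$-type other than the $K$-type $\pi_2$ of the simply-connected split group $\tilde G_2$. Then
\begin{equation}\label{eq:OS}
\varPhi^\pi_{\id}(\lambda;H)=C(H)\,F(\Sig',\bsk,\lambda;H)
\end{equation}
for some $\Sig'$, $\bsk$ and cosh factor $C$.
\end{thm}

They also show that their formula fails for $\pi_2$. We shall see that a product formula of this shape fails for every $K$-type that is not small (Proposition \ref{prop:onlysmall}). Our main result says that all restrictions disappear once finite sums are allowed. Let $\sP=S(\fa_\bbC)$ be the algebra of polynomials in $\lambda$, and let $\sE$ be the span of the functions $e^\gamma$ ($\gamma\in\fa^*$) on $\fa$.

\begin{thm}\label{thm:main}
Let $(\tau,V)$ be any $K$-type, or more generally a finite-dimensional unitary representation of $K$ on which the center of $G$ acts by scalars. Let $T\in\End_MV$. Then there exist a root system $\Sig'\subset\Sig\cup2\Sig$, a positive multiplicity function $\bsk$ on $\Sig'$, a cosh factor $C$, and finitely many $\gamma_j\in\fa^*$ and $P_j\in\sP\otimes\sE\otimes\End_MV$ such that
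\begin{equation}\label{eq:main}
\varPhi^\tau_T(\lambda;H)=C(H)\sum_jP_j(\lambda,H)\,F(\Sig',\bsk,\lambda+\gamma_j;H)
\end{equation}
for every $\lambda\in\fa_\bbC^*$ and every $H\in\fa$. If $G$ is linear and $\Sig$ is reduced, one can take $\Sig'=2\Sig$ and $C=1$.
\end{thm}

No value of $\lambda$ is excluded. Thus the theorem applies at the reducibility points of the principal series, where for example the discrete series occur.

\begin{cor}
Let $f$ be a $K$-finite matrix coefficient of an irreducible admissible representation of $G$. Then $f(e^H)$ is a cosh factor times a finite $\sE$-linear combination of Heckman-Opdam hypergeometric functions.
\end{cor}

The expression \eqref{eq:main} is not unique. We deduce it from Theorem \ref{thm:canonical}, which expands $\varPhi^\tau_T$ uniquely in the $W$-translates of Opdam's non-symmetric function and says explicitly how large $\bsk$ has to be. Theorem \ref{thm:sharp} shows that this bound is exact for a large class of $K$-types. These results are stated in \S\ref{sec:list}. We do not obtain closed formulas for the coefficients, and we do not determine the least possible $\bsk$ outside the setting of Theorem \ref{thm:sharp}.

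The proof has two steps. In \S\ref{sec:spherical} we reach an arbitrary Eisenstein integral from one of the functions \eqref{eq:OS} by differentiating and by tensoring with a finite-dimensional representation. This gives a formula with poles both in $\lambda$ and along the walls of $\fa$. The second step, which is the main one, shows that all these poles vanish when $\bsk$ is raised by suitable integers. It rests on properties of the non-symmetric function proved in \S\ref{sec:HO}, and is carried out in \S\ref{sec:poles}.

Several extensions of Theorem \ref{thm:OS} are known. For $\pi_2$, Oda and Shimeno \cite{OS2} computed the $c$-function and the inversion formula. The radial Casimir operator for $\pi_2$ belongs to the $AG_2$ family, which Feigin and Vrabec \cite{FV} intertwined with the $G_2$ family. Beyond small $K$-types, Oda \cite{Od} related eigenfunctions on $G/K$ of \emph{single-petaled} type to eigenfunctions of Cherednik operators. Shimeno \cite{Sh} treated a matrix-valued case of type $A_2$, and van Pruijssen \cite{vP} studied vector-valued Heckman-Opdam polynomials. An expression by non-symmetric functions for a certain class of $K$-types was announced by Oda and Shimeno \cite{Sh2}. The tools of our first step are classical: tensoring goes back at least to Wallach \cite{Wa1}, and the study of cyclic vectors by rank-one reduction to Kostant \cite{Ko}. Similar constructions appear as \emph{weight-shifting operators} in \cite{BS}. The second step uses Opdam's shift operators \cite{Op0} and Cherednik's intertwiners \cite{Ch}.

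In \S\ref{sec:c} we show, as an application, that Harish-Chandra's matrix $c$-function on each $M$-isotypic component is a polynomial multiple of a Heckman-Opdam $c$-function. The optimality statements are proved there too.

\section{Detailed description of the main result}\label{sec:list}
Let $G_\alg$ be the analytic subgroup for $\mathfrak g$ of the simply-connected complex group with Lie algebra $\mathfrak g_\bbC$. Passing to a finite cover does not change $\varPhi^\tau_T$. So we assume that $G$ covers $G_\alg$, and that $G$ is simply-connected unless it is of Hermitian type. Let $\cZ\subset M$ be the kernel of $G\to G_\alg$.

Let $\theta$ be the Cartan involution. For $\alpha\in\Sig$ take $X_\alpha\in\mathfrak g_\alpha$ with $[X_\alpha,\theta X_\alpha]=-\alpha^\vee$, and put $Z_\alpha=X_\alpha+\theta X_\alpha$. This element is unique up to sign and $\Ad(M)$, and the $Z_\alpha$, for all choices, generate $\mathfrak k$ \cite[Theorem 3.7, Corollary 6.2]{OS}. We put
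\[
\Sig_*=\{\beta\in\Sig\mid2\beta\notin\Sig\},\qquad\Sig_*^+=\Sig_*\cap\Sig^+,\qquad\bbN=\{0,1,2,\dots\}.
\]

\subsection{Basic $K$-types}
We need only the following part of Theorem \ref{thm:OS}.

\begin{prop}\label{prop:basic}
For each character of $\cZ$ there are a small $K$-type $(\pi,V_\pi)$ on which $\cZ$ acts by this character, and a $W$-invariant function $\nu:\Sig\to[0,\frac12]$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\pi(Z_\alpha)^2=-\nu_\alpha^2$. If $\nu_\alpha\ne0$, then $\alpha\in\Sig_*$, $\bsm_\alpha=1$, and either $\dim V_\pi=1$ or $\Sig$ is reduced.
\item Put $\bsk^\pi_\beta=\frac12\bsm_{\beta/2}+\nu_\beta$ and $\bsk^\pi_{2\beta}=\frac12\bsm_\beta-\nu_\beta$ for $\beta\in\Sig_*$. The support $\Sig^\pi$ of $\bsk^\pi$ is an irreducible root system with Weyl group $W$, and
\begin{equation}\label{eq:basic}
\varPhi^\pi_{\id}(\lambda)=C^\pi F(\Sig^\pi,\bsk^\pi,\lambda),\qquad C^\pi=\prod_{\beta\in\Sig_*^+}\Bigl(\cosh\frac\beta2\Bigr)^{-\nu_\beta}.
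\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We specify $\pi$; then (i) and (ii) are read off from \cite[\S\S2, 6]{OS}. For the trivial character take the trivial $K$-type.

Suppose $G$ is Hermitian. The image of $[K,K]$ in $G_\alg$ is simply-connected, so $\cZ$ embeds in the circle $K/[K,K]$. Hence the given character extends to $K$. Multiplying by a character of $K/\cZ$, we can move the parameter of \cite[\S2.6]{OS} into $[-\frac12,\frac12]$.

If $G$ is not Hermitian, then $\#\cZ\le2$, and $\cZ$ is non-trivial only for the groups of \cite[\S\S2.5, 2.7--2.9]{OS} (cf.~\cite{Ad}). Take the $K$-type of \S2.5\,(i), \S2.7 or \S2.8 there, or $\pi_1$ for $\tilde G_2$. For a long root $\beta$ one has $\pi(Z_\beta)^2=-\frac14$. So $\pi$ does not descend to $K/\cZ$, and $\cZ$ acts by its non-trivial character.
\end{proof}

We call these $K$-types \emph{basic}. Let $\mathcal K^\pi$ be the set of multiplicity functions $\bsk$ on $\Sig^\pi$ such that $\bsk_\alpha-\bsk^\pi_\alpha$ lies in $\bbN$ for every $\alpha\in\Sig^\pi$, and in $2\bbN$ if also $2\alpha\in\Sig^\pi$. We set $\bsk_\alpha=0$ for $\alpha\notin\Sig^\pi$. For $\beta\in\Sig_*$ put
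\[
d_\beta(\bsk)=\begin{cases}2\bsk_{2\beta}&\text{if }\beta\notin\Sig^\pi,\\
\bsk_\beta+\min\{2\bsk_{2\beta},1\}&\text{if }\beta\in\Sig^\pi.\end{cases}
\]
These numbers can all be made arbitrarily large at the same time. We abbreviate $F(\Sig^\pi,\bsk,\lambda)$ to $F(\bsk,\lambda)$, and write $\cG(\bsk,\lambda)$ for Opdam's non-symmetric function (\S\ref{subsec:known}).

\subsection{The canonical expansion}
The \emph{level} $\ell_\beta(\tau)$ of $\tau$ at $\beta\in\Sig_*$ is the largest absolute value of an eigenvalue of $\tau(Z_\alpha)$ with $\alpha\in\{\frac\beta2,\beta\}\cap\Sig$.

For an irreducible representation $\sigma$ of $M$, let $V(\sigma)\subset V$ be the isotypic component. We say that $T\in\End_MV$ has \emph{type $\sigma$} if it vanishes on the other isotypic components. Every $T$ is a sum of elements of this kind.

For a finite-dimensional representation $(\eta,E)$ of $G$ and $\mu\in\fa^*$, let $E_\mu$ be the $M$-module of $N$-fixed vectors of weight $\mu$. Given $\sigma$, let $\pi$ be a basic $K$-type on which $\cZ$ acts as on $\sigma$. By Lemma \ref{lem:eta} below, there are always $\eta$ and $\mu$ with
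\begin{equation}\label{eq:data}
\Hom_M(\pi,\sigma\otimes E_\mu)\ne\{0\}.
\end{equation}
If $\sigma=\pi|_M$, one can take $\eta$ trivial and $\mu=0$.

\begin{thm}\label{thm:canonical}
Let $(\tau,V)$ be a finite-dimensional unitary representation of $K$, let $T$ have type $\sigma$, and assume \eqref{eq:data}. Suppose $\bsk\in\mathcal K^\pi$ satisfies
\begin{equation}\label{eq:bound}
d_\beta(\bsk)>\tfrac12\bsm_{\beta/2}+\bsm_\beta+\ell_\beta(\tau\otimes\eta|_K)-2\qquad\text{for all }\beta\in\Sig_*.
\end{equation}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are $P_w\in\sP\otimes\sE\otimes\End_MV$ such that
\begin{equation}\label{eq:A}
\varPhi^\tau_T(\lambda;H)=C(H)\sum_{w\in W}P_w(\lambda,H)\,\cG(\bsk,\lambda-\mu;w^{-1}H)
\end{equation}
for all $\lambda$ and $H$. Here $C=C^\pi\prod_{\beta\in\Sig_*^+\cap\Sig^\pi}(\cosh\frac\beta2)^{-n}$ for some $n\in\bbN$. The products $CP_w$ are unique.
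\item There is a differential operator $D_\lambda$ in $H$, with coefficients in $\sP\otimes\sE[\frac1{\sinh\beta}:\beta\in\Sig_*]\otimes\End_MV$, such that
\begin{equation}\label{eq:B}
\varPhi^\tau_T(\lambda)=C^\pi\,D_\lambda F(\bsk,\lambda-\mu)
\end{equation}
for all $\lambda$, on the set $\fa_\reg$ of regular elements.
\end{enumerate}
\end{thm}

\subsection{Optimality}
First, the shape of \eqref{eq:OS} has to be given up.

\begin{prop}\label{prop:onlysmall}
Let $\tau$ be a $K$-type and $T$ the orthogonal projection onto an irreducible $M$-submodule. If $\varPhi^\tau_T(\lambda;H)=f(\lambda,H)R(H)$ with a scalar function $f$ and a matrix function $R$ independent of $\lambda$, then $\tau$ is small.
\end{prop}

Next, the multiplicity has to be raised. Write $V(\pi)=V(\pi|_M)$. Let $G_\beta$ be the rank-one analytic subgroup whose Lie algebra is generated by $\mathfrak g_{\pm\beta}$ and $\mathfrak g_{\pm\beta/2}$. Put $K_\beta=K\cap G_\beta$ and $M_\beta=M\cap G_\beta$. Let $\ell'_\beta(\tau)\le\ell_\beta(\tau)$ be the level of the $K_\beta$-module generated by $V(\pi)$. Both levels are $W$-invariant in $\beta$.

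\begin{thm}\label{thm:sharp}
Suppose $\Sig$ and $\Sig^\pi$ are reduced. Let $T$ be the projection onto $V(\pi)\ne\{0\}$, let $\eta$ be trivial, and let $\bsk\in\mathcal K^\pi$. An expression \eqref{eq:B} exists if and only if
\begin{equation}\label{eq:sharp}
d_\beta(\bsk)>\bsm_\beta+\ell'_\beta(\tau)-2\qquad\text{for all }\beta\in\Sig.
\end{equation}
This condition is also necessary for \eqref{eq:A}.
\end{thm}

In this setting \eqref{eq:bound} is thus necessary and sufficient for each of \eqref{eq:A} and \eqref{eq:B} whenever the two levels agree. They agree if $V(\pi)=V$, and also if $\dim\fa=1$ and $\tau$ is irreducible.

\subsection{The exceptional small $K$-type}
Let $G=\tilde G_2$ and $\tau=\pi_2$. The group $M$ has order $8$, so $\pi_1$ and $\pi_2$ restrict to the same two-dimensional representation. We have $\Sig^{\pi_1}=\Sig$ and $\bsk^{\pi_1}\equiv\frac12$. By \cite[\S6.9]{OS}, the level of $\pi_2$ is $\frac12$ at long roots and $\frac32$ at short roots. Hence the least multiplicity satisfying \eqref{eq:bound} is $\bsk_{\mathrm{long}}=\frac12$, $\bsk_{\mathrm{short}}=\frac32$.

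Both $\varPhi^{\pi_2}_{\id}$ and $F$ are $W$-invariant in $\lambda$, so we may average $D_\lambda$ over $W$ in that variable. An invariant polynomial in $\lambda$ acts on $F$ as a differential operator in $H$. Therefore
\[
\varPhi^{\pi_2}_{\id}(\lambda)=\prod_{\alpha\in\Sig^+}\Bigl(\cosh\frac\alpha2\Bigr)^{-\frac12}\,D\,F(\Sig,\bsk,\lambda)
\]
with $D$ independent of $\lambda$, as the intertwining operator of \cite{FV} leads one to expect.

\section{Spherical functions}\label{sec:spherical}

\subsection{Tensoring with finite-dimensional representations}
The next lemma is essentially in \cite{Wa1}.

\begin{lem}\label{lem:eta}
If $\cZ$ acts on $\sigma$ and $\pi$ by the same character, then \eqref{eq:data} holds for some $\eta$ and $\mu$. For every $j\in\bbN$ it then also holds for $\mu+4j\rho$ and a suitable $\eta$.
\end{lem}

\begin{proof}
Consider the irreducible representations of $M/\cZ$ that occur in some $E^N$. This class is closed under complex conjugation and under taking constituents of tensor products. An element of $M/\cZ$ acting trivially on every $E^N$ fixes all highest weight vectors. It is therefore unipotent, and so trivial. By the Stone-Weierstrass theorem the class contains all irreducible representations of $M/\cZ$. Applying this to a constituent of $\sigma^*\otimes\pi|_M$ gives \eqref{eq:data}.

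For the second assertion, note that the line $(\bigwedge^{\dim\mathfrak n}\mathfrak n)^{\otimes2}$ in $(\bigwedge^{\dim\mathfrak n}\mathfrak g)^{\otimes2}$ is fixed pointwise by $MN$ and has weight $4\rho$.
\end{proof}

\begin{prop}\label{prop:transl}
Let $T$ have type $\sigma$, assume \eqref{eq:data}, and put $\tau'=\tau\otimes\eta|_K$. There is $T'\in\End_M(V\otimes E)$ of type $\pi|_M$ such that
\[
\phi^\tau_{\lambda,T}(g)=\Tr_E\bigl(\phi^{\tau'}_{\lambda-\mu,T'}(g)\,(1\otimes\eta(g))\bigr),
\]
where $\Tr_E$ is the partial trace over $E$.
\end{prop}

\begin{proof}
Give $E$ a $K$-invariant inner product. Let $p$ be the orthogonal projection onto the $\pi|_M$-isotypic component of $V(\sigma)\otimes E_\mu$. By Schur's lemma, $\Tr_Ep$ is $c$ times the projection onto $V(\sigma)$, with $c>0$. Put $T'=c^{-1}(T\otimes1)p$. Then $\Tr_ET'=T$, and the image of $T'$ lies in $V\otimes E_\mu$. Since $\kappa(gk)^{-1}gk\in e^{\mathsf H(gk)}N$,
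\begin{align*}
\Tr_E\bigl((1\otimes\eta(k))\,T'\,(1\otimes\eta(\kappa(gk)^{-1}g))\bigr)
&=\Tr_E\bigl((1\otimes\eta(\kappa(gk)^{-1}gk))\,T'\bigr)\\
&=e^{\mu(\mathsf H(gk))}\,T.
\end{align*}
Insert this in the defining integral.
\end{proof}

The entries of $\eta(e^H)$ lie in $\sE$. So it suffices to prove Theorem \ref{thm:canonical} for $\sigma=\pi|_M$ and trivial $\eta$. From now until the end of \S\ref{subsec:walls} we fix a basic $\pi$ and work in this case.

\subsection{Principal series}\label{subsec:PS}
Let $I'$ be the space of $K$-finite functions $v:K\to V_\pi$ with $v(km)=\pi(m)^{-1}v(k)$ for $m\in M$. Define $I$ in the same way from $\pi^*$. We extend $u\in I$ and $v\in I'$ to $G$ by
\[
u(ke^Hn)=e^{-(\lambda+\rho)(H)}u(k),\qquad v(ke^Hn)=e^{(\lambda-\rho)(H)}v(k).
\]
Left translation then gives principal series modules $I(\lambda)$ and $I'(-\lambda)$ on the fixed spaces $I$ and $I'$. The action of $U(\mathfrak g_\bbC)$ is polynomial in $\lambda$, and the pairing $\langle u,v\rangle=\int_K\langle u(k),v(k)\rangle dk$ is invariant. Put
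\[
f_{u,v}(\lambda;H)=\langle e^Hu,v\rangle=\int_Ke^{(\lambda-\rho)(\mathsf H(e^Hk))}\langle u(k),v(\kappa(e^Hk))\rangle\,dk.
\]

Let $U\subset I$ and $U'\subset I'$ be the sums of the isotypic components for the $K$-types in $\tau^*$ and $\tau$, respectively. The space $U$ is spanned by the functions
\[
u_{\iota,y}(k)=y\circ\tau(k)\circ\iota\qquad(\iota\in\Hom_M(V_\pi,V),\ y\in V^*),
\]
and $U'$ by the functions $k\mapsto p\,\tau(k)^{-1}x$ with $p\in\Hom_M(V,V_\pi)$ and $x\in V$. An element $T$ of type $\pi|_M$ is a sum of maps $\iota\circ p$. Hence the entries of $\varPhi^\tau_T$ are linear combinations of the $f_{u,v}$ with $u\in U$ and $v\in U'$. As $\pi$ is small, $\pi^*$ occurs exactly once in $I$ and $\pi$ exactly once in $I'$. We call these subspaces $I_0$ and $I_0'$.

We also need a grading of $I'$. Put $Q=\bbZ\Sig^\pi$, so that $2\bbZ\Sig\subset Q\subset\bbZ\Sig$. Each $\epsilon\in\varXi:=\Hom(\bbZ\Sig/Q,\{\pm1\})$ defines an automorphism of $\mathfrak g$, equal to $\epsilon(\alpha)$ on $\mathfrak g_\alpha$ and to $1$ on $\mathfrak m+\fa$. It lifts to $G$; in the Hermitian case this is because the fundamental group of $G_\alg$ is cyclic. The lift preserves $K$, $M$ and $N$. By Proposition \ref{prop:basic},
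\begin{equation}\label{eq:piZ}
\pi(Z_\alpha)=0\quad\text{unless }\alpha\in\Sig^\pi.
\end{equation}
Hence $\pi\circ\epsilon=\pi$. So $\varXi$ acts on $I'$ by $\epsilon v=v\circ\epsilon^{-1}$. This action fixes $I_0'$ pointwise and satisfies $\epsilon(Xv)=\epsilon(X)\,\epsilon v$ for $X\in U(\mathfrak g_\bbC)$. We say that $v$ has \emph{degree} $\gamma\in\bbZ\Sig$ if $\epsilon v=\epsilon(\gamma)v$ for all $\epsilon$. Replacing $\tau$ by $\bigoplus_\epsilon\tau\circ\epsilon$ changes neither $\ell_\beta$ nor $\ell'_\beta$. We may therefore assume that $U'$ is spanned by vectors having a degree.

\subsection{Rank-one subgroups}
Fix $\beta\in\Sig_*^+$ and put $s=\bsm_{\beta/2}+\bsm_\beta$. Let $\mathfrak s_\beta$ be the $(-1)$-eigenspace of $\theta$ in the Lie algebra of $G_\beta$. Then $K_\beta/M_\beta$ is the unit sphere $S^s\subset\mathfrak s_\beta$. For $\alpha\in\{\frac\beta2,\beta\}\cap\Sig$, the element $\exp tZ_\alpha$ rotates the plane spanned by $\alpha^\vee$ and $X_\alpha-\theta X_\alpha$ through the angle $2t$.

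\begin{lem}\label{lem:harm}
Let $\alpha$ be the shortest root in $\{\frac\beta2,\beta\}\cap\Sig$. Let $Y\ne\{0\}$ be a $K_\beta$-stable space of spherical harmonics of degree $p$ on $S^s$. Then $Z_\alpha$ has an eigenvalue of absolute value $2p$ on $Y$.
\end{lem}

\begin{proof}
The vectors $e_\pm=\alpha^\vee\pm\sqrt{-1}(X_\alpha-\theta X_\alpha)$ are eigenvectors of $Z_\alpha$ with eigenvalues $\pm2\sqrt{-1}$. They are principal nilpotent elements of $(\mathfrak s_\beta)_\bbC$, and their $K_\beta$-orbits are together Zariski dense in the null cone of the Killing form \cite{KR}. A non-zero harmonic polynomial does not vanish identically on this cone. So evaluation at $e_+$ or at $e_-$ is a non-zero element of $Y^*$. It is an eigenvector of $Z_\alpha$ with an eigenvalue of absolute value $2p$.
\end{proof}

For strictly dominant $\operatorname{Re}\lambda$, Harish-Chandra's $c$-function is
\[
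c^\tau(\lambda)=\int_{\theta N}e^{-(\lambda+\rho)(\mathsf H(\bar n))}\tau(\kappa(\bar n))\,d\bar n\in\End_MV,
\]
where $\int e^{-2\rho(\mathsf H(\bar n))}d\bar n=1$. It continues meromorphically, and by \cite{Sc} (see also \cite[\S9.1.6]{War})
\begin{equation}\label{eq:product}
c^\tau(\lambda)=\mathrm{const}\prod_{\beta\in\Sig_*^+}c^\tau_\beta(\lambda(\beta^\vee))
\end{equation}
for a suitable order of the factors. Here $c^\tau_\beta(z)\in\End_MV$ is the corresponding integral for $G_\beta$.

We recall the values of $c^\tau_\beta$ on $V(\pi)$. By Proposition \ref{prop:basic}\,(i), $\pi|_{K_\beta}$ is a sum of characters $\chi$ with $\chi(Z_\beta)=\sqrt{-1}\nu$ and $\nu=\pm\nu_\beta$. They are trivial unless $\bsm_\beta=1$. The irreducible $K_\beta$-modules containing $\chi|_{M_\beta}$ are the $\chi\otimes Y_{i,j}$, where $L^2(S^s)=\bigoplus Y_{i,j}$ and $Y_{i,j}$ consists of harmonics of degree $i+j$. The labels are as follows.
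\begin{itemize}[leftmargin=*]
\item If $\bsm_\beta>1$, then $i\ge j\ge0$, and $j=0$ when $\bsm_{\beta/2}=0$.
\item If $\bsm_\beta=1$, then $S^s\subset\bbC^n$ and $(i,j)$ is the bidegree, with $ij=0$ when $n=1$. We orient the complex structure so that $Z_\beta$ has the eigenvalue $2i\sqrt{-1}$ on $Y_{i,0}$ and $-2j\sqrt{-1}$ on $Y_{0,j}$.
\end{itemize}
The $\chi|_{M_\beta}$-eigenspace of $\chi\otimes Y_{i,j}$ is a line. On it $c_\beta(z)$ is a non-zero constant times
\begin{equation}\label{eq:rankone}
\frac{2^{-z}\,\Gam(z)\,\bigl(\frac{\rho_+-z}2\bigr)_i\bigl(\frac{\rho_--z}2\bigr)_j}
{\Gam\bigl(\frac{\rho_++z}2+i\bigr)\,\Gam\bigl(\frac{\rho_-+z}2+j\bigr)},
\qquad
\begin{aligned}
\rho_+&=\tfrac12\bsm_{\beta/2}+\bsm_\beta+\nu,\\
\rho_-&=\tfrac12\bsm_{\beta/2}+1-\nu,
\end{aligned}
\end{equation}
where $(x)_i=x(x+1)\cdots(x+i-1)$.

For trivial $\chi$ this is in \cite{Ko,JW,Jo}. For $\bsm_\beta=1$ and any $\chi$, the case $i=j=0$ is the $c$-function of a one-dimensional $K$-type \cite[Chapter 5]{He}. The general case follows from it. Indeed, $(\mathfrak s_\beta)_\bbC$ acts in the principal series on $S^s\subset\bbC^n$ by the operators
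\[
\bar\partial_l-\zeta_l\Bigl(\sum_m\zeta_m\partial_m+\frac{\rho_++z}2\Bigr),\qquad
\partial_l-\bar\zeta_l\Bigl(\sum_m\bar\zeta_m\bar\partial_m+\frac{\rho_-+z}2\Bigr).
\]
Applying them to $\zeta_1^i\bar\zeta_n^j$ gives the ratios of consecutive eigenvalues of the operator that intertwines the parameters $z$ and $-z$.

Put
\[
t_\beta=\tfrac12\bsm_{\beta/2}+\bsm_\beta+\ell'_\beta(\tau)-2.
\]

\begin{lem}\label{lem:rankone}
Let $\operatorname{Re}z>0$. Then $c^\pi_\beta(z)\ne0$, and $c^\tau_\beta(z)$ is invertible on $V(\pi)$ unless $z\in(0,t_\beta]$.
\end{lem}

\begin{proof}
We have $\rho_\pm>0$. So a zero of \eqref{eq:rankone} with $\operatorname{Re}z>0$ is real, and it satisfies $z\le\rho_++2i-2$ with $i\ge1$, or $z\le\rho_-+2j-2$ with $j\ge1$. This gives the first assertion. For the second, it suffices to bound $2i+\nu$ (if $i\ge1$) and $2j-\nu$ (if $j\ge1$) by the level of $\chi\otimes Y_{i,j}$.

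If $\nu=0$, use Lemma \ref{lem:harm}. If $\nu\ne0$ and $ij=0$, use the eigenvalue of $Z_\beta$ given above. If $\nu\ne0$ and $ij\ne0$, then $\frac\beta2\in\Sig$ and $\chi(Z_{\beta/2})=0$. By Lemma \ref{lem:harm} the level is then at least $2i+2j$, which exceeds both numbers.
\end{proof}

\subsection{A formula with poles}
Call $\lambda$ \emph{good} if $\operatorname{Re}\lambda$ is regular and $\lambda(\beta^\vee)\notin(0,t_\beta]$ for all $\beta\in\Sig_*$. The set of good points is stable under $W$ and under $\lambda\mapsto-\lambda$.

\begin{prop}\label{prop:cyclic}
If $\lambda$ is good, then $U\subset U(\mathfrak g_\bbC)I_0$ in $I(\lambda)$, and $U'\subset U(\mathfrak g_\bbC)I_0'$ in $I'(-\lambda)$.
\end{prop}

\begin{proof}
Exactly one composition factor of $I(\lambda)$ contains $\pi^*$, and it is a subquotient of $U(\mathfrak g_\bbC)I_0$. So it suffices to show that this factor contains each $K$-type of $U$ as often as $I$ does. The class of $\pi^*|_M$ is $W$-invariant. Hence $I(w\lambda)$ has the same character as $I(\lambda)$ \cite[\S5.5.3]{War}, and thus the same composition factors. We may therefore assume that $\operatorname{Re}\lambda$ is strictly dominant.

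By Langlands' theorem \cite[Chapter 5]{Wa2}, the intertwining operator $Ju(g)=\int_{\theta N}u(g\bar n)\,d\bar n$ then has irreducible image. On $K$ we have $Ju_{\iota,y}=u_{c^\tau(\lambda)\iota,y}$. By \eqref{eq:product} and Lemma \ref{lem:rankone}, $J$ is injective on $U$ and on $I_0$. This proves the first assertion. The second is the same statement for $\pi^*$, $\tau^*$ and $-\lambda$.
\end{proof}

Let $\sR$ be the algebra of functions on $\fa_\reg$ generated by $e^\gamma$ ($\gamma\in Q$) and $(1-e^{2\beta})^{-1}$ ($\beta\in\Sig_*$). It is stable under differentiation. It contains $(1-e^\alpha)^{-1}$ for $\alpha\in\Sig^\pi\cup2\Sig$, and also the logarithmic derivatives of $C^\pi$. For $p\in S(\fa_\bbC)$ let $\partial(p)$ be the corresponding differential operator on $\fa$. Define a space of functions of $(\lambda,H)$ by
\[
\cM(\bsk)=\sum_{p\in S(\fa_\bbC)}(\sP\otimes\sR)\,\partial(p)F(\bsk,\lambda).
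\]

\begin{prop}\label{prop:poles}
Let $u\in U$, let $v\in U'$ have degree $\gamma$, and let $\lambda_0$ be good. There is $q\in\sP$ with $q(\lambda_0)\ne0$ and $qf_{u,v}\in e^\gamma C^\pi\cM(\bsk^\pi)$.
\end{prop}

\begin{proof}
The action map $U(\mathfrak g_\bbC)\otimes I_0\to I$ is a $K$-homomorphism depending polynomially on $\lambda$. By Proposition \ref{prop:cyclic}, some $K$-submodule is mapped isomorphically onto $U$ at $\lambda_0$. It is mapped into $U$ for every $\lambda$, since $U$ is a sum of isotypic components. Cramer's rule, and the same argument for $v$, give
\[
q_1(\lambda)u=\sum_ip_i(\lambda)X_iu_i,\qquad q_2(\lambda)v=\sum_jp_j'(\lambda)Y_jv_j.
\]
Here $u_i\in I_0$, $v_j\in I_0'$, $X_i,Y_j\in U(\mathfrak g_\bbC)$, the coefficients lie in $\sP$, and $(q_1q_2)(\lambda_0)\ne0$. Projecting onto degree $\gamma$, we may assume that each $Y_j$ has an $\fa$-weight $\gamma_j\in\gamma+Q$. If $\check Y_j$ denotes its image under the principal anti-automorphism, then
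\[
\langle e^HX_iu_i,Y_jv_j\rangle=e^{-\gamma_j(H)}\langle e^H\check Y_jX_iu_i,v_j\rangle,\qquad-\gamma_j\in\gamma+Q.
\]

It remains to show that $m(X,u_0,v_0):=\langle e^HXu_0,v_0\rangle$ lies in $C^\pi\cM(\bsk^\pi)$ for all $X\in U(\mathfrak g_\bbC)$, $u_0\in I_0$ and $v_0\in I_0'$. We use induction on the order of $X$. For $X\in U(\fa_\bbC)U(\mathfrak k_\bbC)$ this follows from \eqref{eq:basic}. So let $X=X_\alpha X'$ with $\alpha\in\Sig^+$ and $X'$ of lower order. At $H$ we have $(1-e^{2\alpha})X_\alpha=e^\alpha\Ad(e^{-H})Z_\alpha-e^{2\alpha}Z_\alpha$. Hence
\begin{multline*}
(1-e^{2\alpha})\,m(X,u_0,v_0)=-e^\alpha m(X',u_0,Z_\alpha v_0)\\
-e^{2\alpha}m([Z_\alpha,X'],u_0,v_0)-e^{2\alpha}m(X',Z_\alpha u_0,v_0).
\end{multline*}
By \eqref{eq:piZ} the first term on the right vanishes unless $\alpha\in Q$. This completes the induction.
\end{proof}

\section{Heckman-Opdam hypergeometric functions}\label{sec:HO}
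In this section $\bsk\in\mathcal K^\pi$, so $\bsk$ is positive on $R:=\Sig^\pi$. Let $R^+$ be the positive system compatible with $\Sig^+$, $R_0$ the set of indivisible roots of $R$, and $\varLambda\supset Q$ the weight lattice of $R$.

\subsection{Known results}\label{subsec:known}
Put $\rho(\bsk)=\frac12\sum_{\alpha\in R^+}\bsk_\alpha\alpha$, and let $r_\alpha$ be the reflection in $\alpha$. The Cherednik operators
\[
\cT(\xi)=\cT_{\bsk}(\xi)=\partial(\xi)+\sum_{\alpha\in R^+}\frac{\bsk_\alpha\alpha(\xi)}{1-e^{-\alpha}}(1-r_\alpha)-\rho(\bsk)(\xi)\qquad(\xi\in\fa)
\]
commute, so $\cT(p)$ is defined for $p\in\sP$. We use the following facts.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} For each $\lambda$ there is a unique analytic function $\cG_\lambda=\cG(\bsk,\lambda)$ on $\fa$ with $\cT(\xi)\cG_\lambda=\lambda(\xi)\cG_\lambda$ and $\cG_\lambda(0)=1$. It is jointly analytic in $(\lambda,H)$ and entire in $\lambda$. The function $F(\bsk,\lambda)=\frac1{\#W}\sum_ww\cG_\lambda$ is $W$-invariant in $\lambda$. It is the unique invariant analytic function with value $1$ at $0$ such that $\cT(p)F=p(\lambda)F$ for all $p\in\sP^W$. See \cite[\S3]{Op1}.
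\item\label{H2} There is a differential operator, independent of $\lambda$ and with coefficients in $e^{\rho(\bsk-\bsk^\pi)}\sR$, that maps $F(\bsk,\lambda)$ to $F(\bsk^\pi,\lambda)$. This is the lowering shift operator of \cite{Op0} and \cite[Chapter 3]{He}.
\item\label{H3} Let $\boldsymbol1$ be the characteristic function of $\{\alpha\in R\mid2\alpha\notin R\}$, and let $\varDelta$ be the Weyl denominator of this reduced root system. Then $\cT_{\bsk}(p)(\varDelta f)=\varDelta\,\cT_{\bsk+\boldsymbol1}(p)f$ for $W$-invariant $p$ and $f$. This is the shift principle; see \cite{He2} and \cite[\S5]{Op2}.
\end{enumerate}
Conjugating the equation in \ref{H1} by $w\in W$ gives
\begin{equation}\label{eq:KZ}
\partial(\xi)\,w\cG_\lambda=(w\lambda+w\rho(\bsk))(\xi)\,w\cG_\lambda-\sum_{\alpha\in wR^+}\frac{\bsk_\alpha\alpha(\xi)}{1-e^{-\alpha}}(w\cG_\lambda-r_\alpha w\cG_\lambda).
\end{equation}
Hence the space
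\[
\cL(\bsk)=\sum_{w\in W}(\sP\otimes\sR)\,w\cG_\lambda
\]
is stable under differentiation in $H$ and contains $\cM(\bsk)$.

\subsection{The affine Weyl group}
The group $\varLambda\rtimes W$ acts on $\fa_\bbC^*$ by affine maps, and on functions on $\fa$ by the operators $e^\gamma w$. Its subgroup $W_\aff=Q\rtimes W$ is a Coxeter group; we denote its length function by $l$. Its roots are the affine functions $a=\alpha^\vee+n$ of $\lambda$, with $\alpha\in R_0$ and $n\in\bbZ$. The simple roots are $a_i=\alpha_i^\vee$ for the simple roots $\alpha_i$ of $R$, together with $a_0=1-\psi^\vee$, where $\psi$ is the dominant root of minimal length. The simple reflections are $r_i=r_{\alpha_i}$ and $r_0=e^\psi r_\psi$. Put
\[
\bsk_a=\bsk_\alpha+2\bsk_{2\alpha}\quad(n\text{ even}),\qquad\bsk_a=\bsk_\alpha\quad(n\text{ odd}).
\]
This function of $a$ is $W_\aff$-invariant, because $\gamma(\alpha^\vee)$ is even for all $\gamma\in Q$ when $2\alpha\in R$.

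Cherednik's relations (\cite{Ch}, \cite[\S3]{Op2}) read
\begin{align*}
\cT(\xi)\,r_i&=r_i\,\cT(r_i\xi)-\bsk_{a_i}\alpha_i(\xi)\qquad(i\ne0),\\
\cT(\xi)\,r_0&=r_0\bigl(\cT(r_\psi\xi)+\psi(\xi)\bigr)+\bsk_{a_0}\psi(\xi).
\end{align*}
They hold for non-reduced $R$ as well. For the first, see \cite[\S4.3]{OS}. For the second, note that $\psi(\alpha^\vee)\in\{0,1\}$ for every $\alpha\in R^+\setminus\{\psi\}$, including $\alpha=2\psi$. Such a root therefore contributes the same term to $\cT(\xi)$ and to $r_0\cT(r_\psi\xi)r_0$. The remaining terms are as in the reduced case.

By these relations, $(a_i(\lambda)r_i+\bsk_{a_i})\cG_\lambda$ is an eigenfunction with eigenvalue $r_i\lambda$. Evaluation at $0$ gives
\[
r_i\cG_\lambda=\frac{a_i(\lambda)+\bsk_{a_i}}{a_i(\lambda)}\,\cG_{r_i\lambda}-\frac{\bsk_{a_i}}{a_i(\lambda)}\,\cG_\lambda.
\]
By induction on the length we obtain, for $w\in W_\aff$ and generic $\lambda$,
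\begin{equation}\label{eq:tri}
w\cG_\lambda=b_w(\lambda)\,\cG_{w\lambda}+\sum_{l(v)<l(w)}b_{w,v}(\lambda)\,\cG_{v\lambda},\qquad
b_w=\prod_{a>0,\ wa<0}\frac{a+\bsk_a}a.
\end{equation}
The $b_{w,v}$ are rational, with a common denominator that is a product of affine roots and does not depend on $\bsk$. If $w\in W$, then only $v\in W$ occur.

Finally, an element $\omega$ of length zero in $\varLambda\rtimes W$ satisfies $\omega\cG_\lambda=\cG_{\omega\lambda}$. This follows from \cite[\S3]{Op2} for reduced $R$, while $\varLambda=Q$ for non-reduced $R$.

\subsection{Linear independence at a point}
\begin{prop}\label{prop:indep}
Suppose the stabilizer of $H\in\fa$ in $W$ has order at most $2$. Then the functions $\lambda\mapsto\cG_\lambda(y)$, for $y\in WH$, are linearly independent over $\sP$. In particular, $\cL(\bsk)$ is a free $\sP\otimes\sR$-module with basis $\{w\cG_\lambda\}_{w\in W}$.
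\end{prop}

\begin{proof}
For $y\in WH$ consider the rational Dunkl operator
\[
\bar\cT_y(\xi)=\partial(\xi)+\sum_{\alpha\in R^+,\ \alpha(y)=0}\frac{\bsk_\alpha\alpha(\xi)}\alpha(1-r_\alpha).
\]
Suppose a smooth function $f$ vanishes to order at least $n$ at every point of $WH$. Then $\cT(\xi)f$ vanishes there to order at least $n-1$. Its Taylor term of degree $n-1$ at $y$ is $\bar\cT_y(\xi)$ applied to the Taylor term of $f$ of degree $n$ at $y$.

Assume $\sum_yp_y(\lambda)\cG_\lambda(y)=0$, and put $\delta(f)=\sum_y(\cT(p_y)f)(y)$. By the above, $\delta(f)$ depends only on finite jets of $f$ at the points of $WH$. The functional $\delta$ kills every $\cG_\lambda$. By \eqref{eq:tri} and continuity in $\lambda$, it kills $e^\gamma\cG_\lambda$ for all $\gamma\in Q$ and all $\lambda$. Since $\cG_{-\rho(\bsk)}=1$, it kills every $e^\gamma$. Linear combinations of the $e^\gamma$ realize arbitrary finite jets at finitely many points of $\fa$. Hence $\delta=0$.

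Suppose some $p_y$ is non-zero. Choose $y$ so that $n=\deg p_y$ is maximal, and let $p$ be the top homogeneous part of $p_y$. Let $h$ be a homogeneous polynomial of degree $n$. Take $f$ equal to $h(\cdot-y)$ near $y$ and to $0$ near the other points of $WH$. Then $0=\delta(f)=(\bar\cT_y(p)h)(0)$.

But the pairing $(p,h)\mapsto(\bar\cT_y(p)h)(0)$ is non-degenerate. In suitable orthonormal coordinates the Dunkl operators are $\partial/\partial x_j$ for $j\ge2$, and $x_1^m\mapsto(m+c-(-1)^mc)x_1^{m-1}$ with a constant $c\ge0$. So the pairing is diagonal on monomials, with positive entries. Thus $p=0$, a contradiction.
\end{proof}

\subsection{Division by polynomials in $\lambda$}
Call a hyperplane in $\fa_\bbC^*$ \emph{distant} if it has the form $\lambda(\beta^\vee)=t$ with $\beta\in\Sig_*$ and real $t\ge d_\beta(\bsk)$. For a positive affine root $a=\alpha^\vee+n$ we have $n+\bsk_a\ge\bsk_\alpha+\min\{2\bsk_{2\alpha},1\}$. So the hyperplane $a+\bsk_a=0$ is distant. The next result is in the spirit of Kato's cyclicity criterion for affine Hecke algebras \cite{Ka}.

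\begin{prop}\label{prop:div}
Let $q\in\sP$ be irreducible, and suppose its zero set $S$ is not a distant hyperplane. If $f\in\cL(\bsk)$ vanishes on $S\times\fa_\reg$, then $f\in q\cL(\bsk)$.
\end{prop}

\begin{proof}
After clearing the denominators in $H$, we have a finite sum $f=\sum_{w\in W_\aff}p_w(\lambda)\,w\cG_\lambda$ with $p_w\in\sP$. Discard the terms with $q\mid p_w$, and suppose that some term remains. By \eqref{eq:tri}, $f=\sum_vB_v(\lambda)\cG_{v\lambda}$ with rational $B_v$. If $w$ has maximal length among the remaining terms, then
\begin{equation}\label{eq:top}
B_w=p_wb_w,\qquad B_v=0\quad\text{for }l(v)>l(w).
\end{equation}
Let $\cO$ be the localization of $\sP$ at the prime ideal $(q)$. Both $p_w$ and the numerator of $b_w$ are units of $\cO$. For each $p\in\sP$, the function $(\cT(p)f)(0)$ of $\lambda$ is entire and vanishes on $S$. That is,
\begin{equation}\label{eq:test}
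\sum_vB_v(\lambda)\,p(v\lambda)\in q\cO\qquad\text{for all }p\in\sP.
\end{equation}

Suppose first that $S$ is not the zero set of an affine root. Then no $v\ne1$ fixes $S$ pointwise. So there is $\lambda_0\in S$ at which the finitely many points $v\lambda_0$ involved are distinct. Choose polynomials $h_{v'}$ with $h_{v'}(v\lambda_0)=\delta_{v,v'}$. The matrix $(h_{v'}(v\lambda))$ is invertible over $\cO$. Hence \eqref{eq:test} gives $B_v\in q\cO$ for all $v$. But $B_w$ is a unit by \eqref{eq:top}, a contradiction.

Suppose next that $q=a$ is a positive affine root, with reflection $r$. Sum over representatives $v$ of the cosets $\{v,vr\}$, and rewrite \eqref{eq:test} as
\[
\sum_v\Bigl((B_v+B_{vr})\,p(v\lambda)+aB_{vr}\,\frac{p(vr\lambda)-p(v\lambda)}{a(\lambda)}\Bigr)\in a\cO.
\]
Choose $\lambda_0\in S$ at which these $v\lambda_0$ are distinct. At $\lambda_0$ the two expressions in $p$ are the value of $p$ at $v\lambda_0$ and its derivative there in a non-zero direction. These can be prescribed arbitrarily. As before we get $B_v+B_{vr}\in a\cO$ and $aB_{vr}\in a\cO$. In particular every $B_v$ lies in $\cO$.

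If $wa<0$, then $B_w\notin\cO$ by \eqref{eq:top}, a contradiction. If $wa>0$, then $l(wr)>l(w)$. In this case $B_w+B_{wr}=B_w$ is a unit, again a contradiction.
\end{proof}

\subsection{Passing to symmetric functions}
We use B\'ezout determinants. Let $y=(y_j)$ be linear coordinates on $\fa_\bbC^*$ and $z_i(y)$ basic $W$-invariant polynomials. Write $z_i(y)-z_i(y')=\sum_jA_{ij}(y,y')(y_j-y_j')$. Then $\det A(y,wy)=0$ for $w\ne1$, and $\det A(y,y)$ is the Jacobian. This gives $B\in\sP\otimes\sP$ with
\begin{equation}\label{eq:Bez1}
B(\lambda,w\lambda)=\delta_{w,1}\prod_{\alpha\in R_0\cap R^+}\lambda(\alpha^\vee)\qquad(w\in W).
\end{equation}
The same construction applies with the exponentials of the fundamental weights as the $y_j$, and their orbit sums as the $z_i$. The Jacobian is then $\varDelta$ times a unit of $\bbC[\varLambda]$. So there are finitely many $e_j,e_j'\in\bbC[\varLambda]\subset\sE$ with
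\begin{equation}\label{eq:Bez2}
\sum_je_j\cdot we_j'=\delta_{w,1}\varDelta\qquad(w\in W).
\end{equation}

\begin{lem}\label{lem:LM}
Put $b(\lambda)=\prod_{\alpha\in R_0\cap R^+}(\lambda(\alpha^\vee)-\bsk_\alpha-2\bsk_{2\alpha})$. Then $b\,\cL(\bsk)\subset\cM(\bsk)$, and $\cM(\bsk)$ is a free $\sP\otimes\sR$-module.
\end{lem}

\begin{proof}
Let $w_0$ be the longest element of $W$. By \eqref{eq:tri}, $F(\bsk,\lambda)=F(\bsk,w_0\lambda)$ is a linear combination of the $\cG_{v\lambda}$ with $v\in W$. The coefficient of $\cG_\lambda$ is $b_{w_0}(w_0\lambda)/\#W$. Hence \eqref{eq:Bez1} gives
\[
b(\lambda)\,\cG_\lambda=\#W\cdot\cT(B(\lambda,\cdot))F(\bsk,\lambda)
\]
(cf.~\cite[\S3]{Op1}). On invariant functions, $w\cT(p)$ acts as a differential operator with coefficients in $\sR$. This proves the inclusion.

For $p\in\sP^W$ the operator $\cT(p)$ has the same principal part as $\partial(p)$. By induction on the order, $\cM(\bsk)$ is therefore generated by the $\partial(h)F(\bsk,\lambda)$, where $h$ runs over a homogeneous basis of $\sP$ over $\sP^W$. There are $\#W$ of these generators. The rank of $\cM(\bsk)$ is also $\#W$, by the inclusion just proved and Proposition \ref{prop:indep}. So the generators form a basis.
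\end{proof}

\begin{prop}\label{prop:contig}
There is a product $q_0$ of affine roots, independent of $\bsk$, such that
\[
q_0(\lambda)\,w\cG(\bsk,\lambda)\in\sum_{\gamma\in\varLambda}(\sP\otimes\sE)\,F(\bsk+\boldsymbol1,\lambda+\gamma)\qquad\text{for all }w\in W.
\]
\end{prop}

\begin{proof}
Put $\Alt=\sum_{w\in W}\sgn(w)w$. By \ref{H3} and \ref{H1},
\[
\Alt\cG_\lambda=p(\lambda)\,\varDelta\,F(\bsk+\boldsymbol1,\lambda),
\]
where $p(\lambda)$ is a fixed linear combination of Taylor coefficients of $\cG_\lambda$ at $0$. These coefficients are polynomials in $\lambda$. Indeed, $(\cT(h)\cG_\lambda)(0)=h(\lambda)$, and $(h,f)\mapsto(\cT(h)f)(0)$ is a perfect pairing between polynomials of degree at most $n$ and $n$-jets \cite[\S4.3]{OS}.

By \eqref{eq:Bez2}, $\cG_\lambda=\sum_je_j\,\varDelta^{-1}\Alt(e_j'\cG_\lambda)$. By \eqref{eq:tri} and the remark on elements of length zero, there is $q_0$ as in the statement such that each $q_0\,e_j'\cG_\lambda$ is a $\sP$-linear combination of functions $\cG_{v\lambda}$ with $v\in\varLambda\rtimes W$. Moreover $F(\bsk+\boldsymbol1,v\lambda)=F(\bsk+\boldsymbol1,\lambda+\gamma)$ for some $\gamma\in\varLambda$ depending on $v$. This proves the assertion for $w=1$. The general case follows by applying $w$.
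\end{proof}

\section{Removal of the poles}\label{sec:poles}
We use the notation of \S\ref{subsec:PS}. For $u\in U$, $v\in U'$ of degree $\gamma$, and $\bsk\in\mathcal K^\pi$, put
\[
\tilde f_{u,v}=e^{-\gamma-\rho(\bsk-\bsk^\pi)}\,(C^\pi)^{-1}f_{u,v}.
\]

\subsection{Poles in the spectral parameter}
\begin{prop}\label{prop:lambda}
If $d_\beta(\bsk)>t_\beta$ for all $\beta\in\Sig_*$, then $\tilde f_{u,v}\in\cM(\bsk)$.
\end{prop}

\begin{proof}
Both $\cL(\bsk)$ and $\cM(\bsk)$ are free over the factorial ring $\sP$. Hence the ideals
\[
\{q\in\sP\mid q\tilde f_{u,v}\in\cL(\bsk)\},\qquad\{q\in\sP\mid q\tilde f_{u,v}\in\cM(\bsk)\}
\]
are principal. Let $q_1$ and $q_2$ be generators. By Lemma \ref{lem:LM}, $q_1\mid q_2$ and $q_2\mid bq_1$.

By Proposition \ref{prop:poles} and \ref{H2}, $q_2$ vanishes at no good point. Since $d_\beta(\bsk)>\max\{t_\beta,0\}$, a generic point of any distant hyperplane is good. So no factor of $q_2$ defines a distant hyperplane.

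Suppose $q$ is an irreducible factor of $q_1$. As $\tilde f_{u,v}$ is entire in $\lambda$, the element $q_1\tilde f_{u,v}$ of $\cL(\bsk)$ vanishes on the zero set of $q$. Proposition \ref{prop:div} gives $(q_1/q)\tilde f_{u,v}\in\cL(\bsk)$, contrary to the choice of $q_1$. Thus $q_1$ is constant and $q_2\mid b$. Every factor of $b$ defines a distant hyperplane, so $q_2$ is constant too.
\end{proof}

\subsection{Poles along the walls}\label{subsec:walls}
\begin{prop}\label{prop:walls}
Assume \eqref{eq:bound} with $\eta$ trivial. Then the coefficients of $\tilde f_{u,v}$ in the basis $\{w\cG_\lambda\}$ lie in
\[
\sP\otimes\bbC[Q]\bigl[(1+e^\beta)^{-1}:\beta\in\Sig_*\cap\Sig^\pi\bigr].
\]
\end{prop}

\begin{proof}
Collect the $f_{u,v}$ into one function $\boldsymbol f$ with values in $Y^M$, where $Y=U^*\otimes U'^*$. By Proposition \ref{prop:lambda}, $\boldsymbol f=\sum_w\boldsymbol P_w\,w\cG_\lambda$. The $\boldsymbol P_w$ are $Y^M$-valued, polynomial in $\lambda$ and meromorphic in $H$. Fix $\beta\in\Sig_*^+$. We show that they have no pole along the wall $\beta=0$. We work near a point lying on no other wall, and put
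\[
x=\beta(H),\qquad s=\bsm_{\beta/2}+\bsm_\beta,\qquad h=\bsk_\beta+\bsk_{2\beta}.
\]
We have $2h\ge\bsk_\beta+d_\beta(\bsk)$ and $\bsk_\beta\ge\frac12\bsm_{\beta/2}$. So \eqref{eq:bound} implies
\begin{equation}\label{eq:wallbound}
2h>s+\ell_\beta(\tau)-2.
\end{equation}

The Casimir element acts on $I(\lambda)$ by a polynomial in $\lambda$. Its radial part (\cite[Proposition 9.1.2.11]{War}, \cite[\S3.5]{OS}) shows that $\boldsymbol f$ is annihilated by
\begin{multline*}
\varOmega_\fa+\sum_{\alpha\in\Sig^+}\bsm_\alpha\coth\alpha\;\partial(H_\alpha)+\omega(\lambda)\\
+\sum_{\alpha\in\Sig^+}\sum_{i=1}^{\bsm_\alpha}\frac{\|\alpha\|^2}{4\sinh^2\alpha}\bigl(Z_{\alpha,i}^2\otimes1+2\cosh\alpha\;Z_{\alpha,i}\otimes Z_{\alpha,i}+1\otimes Z_{\alpha,i}^2\bigr).
\end{multline*}
Here $\varOmega_\fa$ is the Laplacian of $\fa$, $H_\alpha$ corresponds to $\alpha$ under the Killing form, and $\omega\in\sP\otimes\End Y$. The $Z_{\alpha,i}$ are the elements $Z_\alpha$ attached to an orthogonal basis of $\mathfrak g_\alpha$. Near the wall this operator equals
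\begin{equation}\label{eq:model}
\|\beta\|^2\Bigl(\partial_x^2+\frac sx\,\partial_x+\frac L{x^2}\Bigr),\qquad
L=\frac14\sum_{\alpha\in\{\beta/2,\,\beta\}}\sum_iZ_{\alpha,i}^2,
\end{equation}
plus the tangential Laplacian and a first-order operator with regular coefficients. In \eqref{eq:model}, $L$ acts on $Y$ through the tensor product representation.

The curves $\exp(tZ_{\alpha,i}/2)M_\beta$ are unit-speed great circles of $S^s$, and their initial vectors form an orthonormal basis. Thus $L$ acts on functions on $K_\beta/M_\beta$ as the Laplacian of $S^s$. If $y\in Y^{M_\beta}$ is an eigenvector of $L$, then the functions $k\mapsto\langle ky,y^*\rangle$ ($y^*\in Y^*$) are spherical harmonics of some degree $p$. The level of $Y$ is at most $2\ell_\beta(\tau)$. By Lemma \ref{lem:harm}, the eigenvalues of $L$ on $Y^{M_\beta}$ are therefore of the form
\begin{equation}\label{eq:eigen}
-p(p+s-1)\qquad\text{with }0\le p\le\ell_\beta(\tau).
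\end{equation}

Suppose $\boldsymbol P=(\boldsymbol P_w)_{w\in W}$ has a pole of order $n\ge1$. Write $\boldsymbol P=x^{-n}\boldsymbol P^0+O(x^{-n+1})$, where $\boldsymbol P^0\ne0$ depends on $\lambda$ and on a point of the wall. Put $(r\boldsymbol P)_w=\boldsymbol P_{r_\beta w}$. By \eqref{eq:KZ}, applying $\partial_x$ to $\sum_w\boldsymbol P_w\,w\cG_\lambda$ changes the coefficient vector by the operator $\partial_x-\frac hx(1-r)$ plus a regular matrix. Tangential derivatives do not raise the order of the pole. Substitute into the differential equation, use Proposition \ref{prop:indep}, and take the coefficient of $x^{-n-2}$. This gives
\[
\bigl(\vartheta(\vartheta+s-1)+L\bigr)\boldsymbol P^0=0,\qquad\vartheta=-n-h(1-r).
\]

On $(1-r)\boldsymbol P^0$ the operator $\vartheta$ is the negative scalar $-n-2h$. If this vector is non-zero, then \eqref{eq:eigen} forces $-n-2h=1-s-p$ for some $p\le\ell_\beta(\tau)$. Then $2h\le s+\ell_\beta(\tau)-2$, contrary to \eqref{eq:wallbound}. Hence $\boldsymbol P^0_{r_\beta w}=\boldsymbol P^0_w$ for all $w$.

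Since $\boldsymbol f$ is analytic, $\sum_w\boldsymbol P^0_w(\lambda,H)\,\cG_\lambda(w^{-1}H)=0$ for $H$ on the wall. There Proposition \ref{prop:indep} gives $\boldsymbol P^0_w+\boldsymbol P^0_{r_\beta w}=0$. Thus $\boldsymbol P^0=0$, a contradiction.

We have shown that the coefficients of $\tilde f_{u,v}$, which lie in $\sP\otimes\sR$, have no pole along any wall. Let $\beta'\in\{\beta,2\beta\}$ be the element of $R_0$. It is primitive in $Q$, so $1-e^{\beta'}$ is prime in $\bbC[Q]$, and the wall is Zariski dense in its zero set. Hence $1-e^{\beta'}$ does not occur in the denominators. Finally, $1-e^{2\beta}$ equals $1-e^{\beta'}$ if $\beta\notin\Sig^\pi$, and $(1-e^{\beta'})(1+e^\beta)$ otherwise.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:canonical}]
By Proposition \ref{prop:transl} we may take $\sigma=\pi|_M$ and $\eta$ trivial. The entries of $\varPhi^\tau_T$ are then linear combinations of functions $f_{u,v}$ with $v$ having a degree. Proposition \ref{prop:lambda} gives \eqref{eq:B}. Proposition \ref{prop:walls} gives \eqref{eq:A}, since $1+e^\beta=2e^{\beta/2}\cosh\frac\beta2$. Averaging over $M$ makes the coefficients $\End_MV$-valued. Uniqueness follows from Proposition \ref{prop:indep}.
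\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\cZ$ acts on $V$ by a single character. Let $\pi$ be a corresponding basic $K$-type, and put $\Sig'=\Sig^\pi$. Suppose first that $T$ has type $\sigma$. Let $q_0$ be as in Proposition \ref{prop:contig}. By Lemma \ref{lem:eta}, condition \eqref{eq:data} can be met for each of the weights
\[
\mu_j=\mu+4j\rho\qquad(0\le j\le\deg q_0).
\]
Take $\bsk\in\mathcal K^\pi$ so large that \eqref{eq:bound} holds for all of them. By \eqref{eq:A} and Proposition \ref{prop:contig},
\begin{equation}\label{eq:local}
q_0(\lambda-\mu_j)\,\varPhi^\tau_T\in C\sum_{\gamma\in\fa^*}(\sP\otimes\sE\otimes\End_MV)\,F(\bsk+\boldsymbol1,\lambda+\gamma)
\end{equation}
for each $j$. We may use the same $C$ for all $j$, because $\cosh\frac\beta2\in\sE$.

Since $\rho$ is regular, for a given $\lambda$ each linear factor of $q_0$ vanishes at $\lambda-\mu_j$ for at most one $j$. So the polynomials $q_0(\lambda-\mu_j)$ have no common zero. By the Nullstellensatz they generate the unit ideal of $\sP$. Hence \eqref{eq:local} yields \eqref{eq:main}, with the multiplicity $\bsk+\boldsymbol1$.

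A general $T$ is a finite sum of elements having a type, and the same $\bsk$ and $C$ can be used for all summands. If the original group is linear, then $\pi$ is trivial, so $\Sig^\pi=2\Sig$ and $C^\pi=1$. If moreover $\Sig$ is reduced, then $\Sig_*\cap\Sig^\pi$ is empty and $C=1$.
\end{proof}

\section{Harish-Chandra's $c$-function and optimality}\label{sec:c}

\subsection{The $c$-function}
Up to a non-zero constant, the Heckman-Opdam $c$-function is
\[
c(\bsk,\lambda)=\prod_{\alpha\in R^+}\frac{\Gam(\lambda(\alpha^\vee)+\frac12\bsk_{\alpha/2})}{\Gam(\lambda(\alpha^\vee)+\frac12\bsk_{\alpha/2}+\bsk_\alpha)}.
\]

\begin{thm}\label{thm:c}
Under the assumptions of Theorem \ref{thm:canonical}, $c(\bsk,\lambda-\mu)^{-1}c^\tau(\lambda)T$ is a polynomial in $\lambda$. More generally, let $\bsk\in\mathcal K^\pi$ and $q\in\sP$ be such that $q\,\varPhi^\tau_T$ has an expression of the form \eqref{eq:B}. Then $q(\lambda)\,c(\bsk,\lambda-\mu)^{-1}c^\tau(\lambda)T$ is a polynomial.
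\end{thm}

\begin{proof}
For generic $\lambda$ and on the positive chamber, $F(\bsk,\lambda)$ is a constant multiple of $\sum_wc(\bsk,w\lambda)\varPsi(w\lambda)$, where
\[
\varPsi(\lambda)=\sum_{\gamma\in\bbN R^+}A_\gamma(\lambda)\,e^{\lambda-\rho(\bsk)-\gamma}.
\]
The $A_\gamma$ are rational, with poles only on the hyperplanes $2(\lambda,\gamma')=(\gamma',\gamma')$ for $\gamma'\in\bbN R^+\setminus\{0\}$ \cite[Chapter 4]{He}. On the other hand, for strictly dominant $H$ and $\operatorname{Re}\lambda$,
\[
\lim_{t\to\infty}e^{-t(\lambda-\rho)(H)}\varPhi^\tau_T(\lambda;tH)=c^\tau(\lambda)T
\]
by \cite[Theorem 9.1.6.1]{War}.

Expand $C^\pi$ and the coefficients of $D_\lambda$ in exponential series, and apply $C^\pi D_\lambda$ termwise. If $\operatorname{Re}\lambda$ is sufficiently dominant, the terms with $w\ne1$ do not contribute to the limit. Taking $H$ generic, we see that $q(\lambda)c(\bsk,\lambda-\mu)^{-1}c^\tau(\lambda)T$ is a constant multiple of the coefficient of $e^{\lambda-\rho}$ in $C^\pi D_\lambda\varPsi(\lambda-\mu)$. This coefficient is a finite sum of polynomials times functions $A_\gamma(\lambda-\mu)$.

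Each of its possible polar hyperplanes meets the region where $\operatorname{Re}(\lambda-\mu)$ is strictly dominant. Since $\mu$ is dominant, both $c^\tau(\lambda)$ and $c(\bsk,\lambda-\mu)^{-1}$ are holomorphic in that region. So there are no poles.
\end{proof}

\subsection{The least multiplicity}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Condition \eqref{eq:sharp} says that $d_\beta(\bsk)>t_\beta$ for all $\beta$. So it is sufficient for \eqref{eq:B} by Proposition \ref{prop:lambda}.

Conversely, suppose \eqref{eq:A} or \eqref{eq:B} holds. By Lemma \ref{lem:LM}, $b\,\varPhi^\tau_T$ has an expression of the form \eqref{eq:B}. By Theorem \ref{thm:c}, $b(\lambda)c(\bsk,\lambda)^{-1}c^\tau(\lambda)$ is a polynomial on $V(\pi)$. Assume $d_\beta(\bsk)\le t_\beta$ for some $\beta\in\Sig^+$, so that $t_\beta>0$. Consider a generic point of the hyperplane $\lambda(\beta^\vee)=-t_\beta$. There $b\ne0$, and the factors of $c(\bsk,\lambda)$ and of \eqref{eq:product} that belong to other roots are holomorphic and invertible on $V(\pi)$. Hence the quotient of $c^\tau_\beta(z)|_{V(\pi)}$ by the $\beta$-factor of $c(\bsk,\lambda)$ is regular at $z=-t_\beta$.

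Put $\ell=\ell'_\beta(\tau)$. Some vector of $V(\pi)$ has a non-zero component in a $K_\beta$-type of level $\ell$. On this component the quotient is given by \eqref{eq:rankone}. There are two cases.

If $\beta\notin\Sig^\pi$, then $\nu_\beta=0$ and $\ell=2i$. We have $\bsm_\beta\le2\bsk_{2\beta}\le t_\beta=\bsm_\beta+2i-2$, so $i\ge1$. Up to a constant the quotient is
\[
\frac{\bigl(\frac{\bsm_\beta-z}2\bigr)_i\;\Gam\bigl(\frac z2+\bsk_{2\beta}\bigr)}{\Gam\bigl(\frac{\bsm_\beta+z}2+i\bigr)}.
\]
Since $\bsk_{2\beta}-\frac12t_\beta\in-\bbN$, it has a pole at $z=-t_\beta$.

If $\beta\in\Sig^\pi$, then $\bsm_\beta=1$, $\nu_\beta=\frac12$, and both $\ell$ and $\bsk_\beta$ lie in $\frac12+\bbN$. Up to a constant the quotient is
\[
\frac{2^{-z}\,\Gam(z+\bsk_\beta)}{\Gam\bigl(\frac{z+1+\ell}2\bigr)\,\Gam\bigl(\frac{z+1-\ell}2\bigr)}.
\]
Since $\bsk_\beta\le t_\beta=\ell-1$, it again has a pole at $z=-t_\beta$. In both cases we have reached a contradiction.
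\end{proof}

\subsection{Product formulas}
\begin{proof}[Proof of Proposition \ref{prop:onlysmall}]
Let $H\in\fa$ and $\lambda_0\in\fa^*$ be strictly dominant. The critical set of $k\mapsto\lambda_0(\mathsf H(e^Hk))$ is the normalizer of $A$ in $K$ \cite[\S5]{DKV}. So this function attains its maximum exactly on $M$. As $t\to\infty$, the probability measures proportional to $e^{(t\lambda_0-\rho)(\mathsf H(e^Hk))}dk$ therefore concentrate on $M$. On $M$ we have $\tau(k)T\tau(\kappa(e^Hk))^{-1}=T$. Thus $T$ is a limit of scalar multiples of $\varPhi^\tau_T(t\lambda_0;H)$, and hence $T\in\bbC R(H)$.

It follows that $\varPhi^\tau_T(\lambda;H)\in\bbC T$ for all $\lambda$ and all strictly dominant $H$. Letting $H\to0$, we find that $\int_K\tau(k)T\tau(k)^{-1}dk\in\bbC T$. By Schur's lemma this integral is a positive multiple of $\id_V$. Hence $T=\id_V$, and $\tau$ is small.
\end{proof}

\end{document}
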